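\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\bL}{\mathbf{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}

\title[The Gaussian law for quadratic irrationals]
{A short proof of the Gaussian law\\ for quadratic irrationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cesaratto and Vall\'ee proved that an additive cost on the period of a reduced
quadratic irrational is asymptotically Gaussian, with optimal speed of convergence
and with power-saving expansions for the mean and the variance. We give a short,
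self-contained proof of the full statement. The transfer operator acts on a single
space, the Sobolev space $H^1$. One argument, based on two inverse branches and an
integration by parts, controls its resolvent at all frequencies. Periodic points
are then counted by the trace of a finite matrix. Dolgopyat's estimates, nuclear
operators and the Landau Theorem are not used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General framework.}
Pick a reduced quadratic irrational at random among those of size at most $N$, and
add up a cost over the digits of its period. The total may be, for instance, the
length of the period, the number of occurrences of a given digit, or the number of
bits in the period. Cesaratto and Vall\'ee \cite{CV} showed that it obeys a
Gaussian law with sharp error terms. Their proof rests on several substantial
theories. The purpose of this paper is to obtain the same theorem from textbook
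analysis.

\subsection{Continued fractions, size and cost.}
Let $T(x)=1/x-\lfloor 1/x\rfloor$ be the Gauss map. A number $x\in(0,1)$ is a
\emph{reduced quadratic irrational} if its continued fraction $[m_1,m_2,\dots]$ is
purely periodic. Write $p(x)$ for the length of its least period and
$e(x)\in\{p(x),2p(x)\}$ for the length of its least even period.

\smallskip
\noindent\textbf{\emph{Size.}} As in \cite[\S2.3]{CV}, the size of $x$ is the
quadratic unit
\[
\epsilon(x)=\prod_{0\le i<e(x)}\frac1{T^i(x)} .
\]
The reduced quadratic irrationals with $\epsilon(x)\le N$ form a finite set
$\cP_N$. The symbols $\mathbb P_N$, $\mathbb E_N$, $\mathbb V_N$ refer to the
uniform probability on it.

\smallskip
\noindent\textbf{\emph{Cost.}} A \emph{digit-cost of moderate growth} is a function
$c$ on the positive integers, not identically zero, such that
$0\le c(m)\le A\log m+B$ for some $A,B\ge0$. The cost of $x$ is
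$C(x)=c(m_1)+\dots+c(m_{p(x)})$. We fix $c$ throughout, and implied constants may
depend on it.

\subsection{Statement of the main result.}

\begin{theorem}[Cesaratto--Vall\'ee]\label{main}
There are constants $\mu>0$, $\nu>0$, $\mu_1$, $\nu_1$ and $\beta>0$, depending on
$c$, with the following properties as $N\to\infty$.
\begin{itemize}
\item[$(i)$] The mean and the variance satisfy
\[
\mathbb E_N[C]=\mu\log N+\mu_1+O(N^{-\beta}),\qquad
\mathbb V_N[C]=\nu\log N+\nu_1+O(N^{-\beta}).
\]
\item[$(ii)$] With $\Phi$ the standard normal distribution function, and uniformly
in $t\in\mathbb R$,
\[
\mathbb P_N\left[\frac{C-\mu\log N}{\sqrt{\nu\log N}}\le t\right]
=\Phi(t)+O\left(\frac1{\sqrt{\log N}}\right).
\]
\end{itemize}
\end{theorem}

\subsection{The constants.}
The proof also recovers the formulas of \cite{CV} for the four constants. Our
variable $s$ is twice their variable $t$.

\begin{theorem}\label{constants}
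For $(s,w)$ near $(2,0)$, let $\lambda(s,w)$ be the eigenvalue near $1$ of the
operator \eqref{L}. Define $s(w)$ by $\lambda(s(w),w)=1$ and $s(0)=2$, and put
\begin{equation}\label{UV}
v(w)=\frac{-1}{2\,\partial_s\lambda(s(w),w)},\qquad U(w)=s(w)-2,\qquad
V(w)=\log\frac{2\,v(w)}{s(w)\,v(0)} .
\end{equation}
Then $\nu=U''(0)$, $\mu_1=V'(0)$, $\nu_1=V''(0)$ and
\[
\mu=U'(0)=\frac{12}{\pi^2}\sum_{m\ge1}c(m)\log\frac{(m+1)^2}{m(m+2)} .
\]
\end{theorem}

\subsection{Description of the method.}
There are three steps.

\emph{Step 1.} Up to a negligible error, a sum over $\cP_N$ is a sum over words of
even length.

\emph{Step 2.} We bound the resolvent of the transfer operator on the line
$s=2+i\tau$. There the operator is an average of branch operators. If the average
almost fixes a function $f$ in $L^2$, then so does each branch. The branch of a very
large digit forces $f$ to be close to a function that oscillates slowly compared
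with $\tau$. The branch of the digit $1$ multiplies by $(1+x)^{-i\tau}$, so it
cannot almost fix such a function unless $\tau$ is near $0$. The resulting bound is
\emph{uniform} in $\tau$. A Neumann series therefore extends it to a vertical strip
and to all small $w$.

\emph{Step 3.} We discretize the resolvent on a grid of mesh $1/K$. The trace of
the resulting matrix counts each word almost exactly once, and finds its size with
relative error $O(1/K)$. We take for $K$ a small power of $N$ and shift one contour.

\subsection{Comparison with the Cesaratto--Vall\'ee approach.}
We keep the general scheme of \cite{CV} and of Baladi and Vall\'ee \cite{BV}: a
weighted transfer operator, a moving pole, and a quasi-power estimate in the sense
of Hwang \cite{Hw}. The work inside this scheme is different.

For bounded $\Im s$, the paper \cite{CV} uses holomorphic functions and
Grothendieck's theory of traces. For large $\Im s$ it passes to $C^1$ functions,
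imports the extension in \cite{BV} of Dolgopyat's estimates \cite{D1}, and carries
them over to periodic points by the telescoping argument of Ruelle and of Pollicott
and Sharp \cite{PS}. It also quotes the spectral gap, the aperiodicity, the
positivity of $\nu$, and a uniform Landau Theorem.

Here Proposition~\ref{key} does the work of Dolgopyat's estimates, of the spectral
gap and of aperiodicity. The inequality behind it also gives $\nu\ne0$.
Lemma~\ref{trace} replaces both the nuclear traces and the telescoping argument. No
result of \cite{CV} or \cite{BV} is assumed.

\subsection{Comparison with other known results.}
Mean values over quadratic irrationals were studied by Pollicott \cite{Po}. Boca
\cite{Bo} and Ustinov \cite{Us} obtained power savings for $|\cP_N|$ by counting
integer matrices according to their trace, and Lemma~\ref{words}$(b)$ is a crude
count of that kind. For rational numbers, Morris \cite{Mo} gave a short proof of
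the Gaussian law for bounded costs, and Kim and Lee \cite{KL} recently treated a
fixed denominator. These two limit theorems come without a speed of convergence. We
know of no earlier proof of the whole of Theorem~\ref{main} other than \cite{CV}.

Several of our ingredients have precedents. Frequency-dependent norms and
approximate eigenfunctions are used by Dolgopyat \cite{D1,D2}. Lemma~\ref{energy}
is the usual Dirichlet form identity for a Markov operator; it quantifies the
convexity argument for aperiodicity in \cite{PP}. Morris \cite{Mo} lets a digit tend
to infinity in order to exclude exact eigenfunctions. Proving a resolvent bound by
contradiction is common practice in semiclassical analysis. For expanding circle
maps, Tsujii \cite{Ts} and Faure \cite{Fa} showed by microlocal methods that Sobolev
spaces give spectral bounds uniform in the frequency; see \cite{CF} for recent work
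on such spaces. Finally, Step~3 is a discrete form of the flat trace of Atiyah and
Bott \cite{AB}. Our contribution is the two-branch proof of Proposition~\ref{key}
and the short route from it to Theorem~\ref{main}.

\subsection{Plan of the paper.}
Sections 2, 3 and 4 carry out the three steps. Statements with numbers are proved
here. The two statements with letters are quoted from textbooks.

\section{The main objects}

\subsection{Inverse branches and words.}
Let $h_m(x)=1/(m+x)$ on $[0,1]$. For a word $u=(m_1,\dots,m_k)$ of positive
integers, of length $|u|=k$, put $h_u=h_{m_1}\circ\dots\circ h_{m_k}$,
$c(u)=\sum_i c(m_i)$ and
\[
M_u=\prod_{i=1}^k\begin{pmatrix}0&1\\1&m_i\end{pmatrix}
=\begin{pmatrix}a&b\\r&q\end{pmatrix},\qquad q_u(x)=rx+q,\qquad q_u=q .
\]
Then $0<r\le q$, and
\[
h_u(x)=\frac{ax+b}{rx+q},\qquad |h_u'(x)|=q_u(x)^{-2},\qquad
q_{uv}(x)=q_u(h_v(x))\,q_v(x).
\]
In particular $q_{uv}\ge q_uq_v$. The fraction $h_u(0)=b/q$ and the parity of $|u|$
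determine $u$.

Let $\cU$ be the set of nonempty words of even length. For $u\in\cU$, the matrix
$M_u$ has positive entries and determinant $1$. Since $q_{(m,m')}=mm'+1$, we have
$q_u\ge2^{|u|/2}\ge2$. Hence $h_u$ has a unique fixed point $x_u\in[0,1]$, and we set
\[
\epsilon(u)=q_u(x_u)=\prod_{0\le i<|u|}\frac1{T^i(x_u)}\ \in[q_u,2q_u].
\]
If $u$ is the least even period of $x$, then $\epsilon(u)=\epsilon(x)$.

\subsection{From quadratic irrationals to words.}
For $w\in\mathbb C$ and $N\ge2$, let
\[
S_w(N)=\sum_{u\in\cU,\ \epsilon(u)\le N}e^{wc(u)} .
\]

\begin{lemma}\label{words}
Put $d=A+2B/\log2$.
\begin{itemize}
\item[$(a)$] For $u\in\cU$, we have $c(u)\le d\log q_u$.
\item[$(b)$] For $\eta>0$ and $X\ge1$, there are $O_\eta(X^{1+\eta})$ words
$u\in\cU$ with $X\le\epsilon(u)\le X+1$.
\item[$(c)$] We have $\sum_{x\in\cP_N}e^{wC(x)}=S_w(N)+O(N^{1+d|w|}\log N)$.
\end{itemize}
\end{lemma}

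\begin{proof}
$(a)$ This is clear for $|u|=2$, and extends by $q_{uv}\ge q_uq_v$.

$(b)$ The vector $(x_u,1)$ is an eigenvector of $M_u$ with eigenvalue
$\epsilon(u)$. So $a+q=\epsilon(u)+1/\epsilon(u)$ lies in $[X,X+2]$, which leaves
$O(X)$ pairs $(a,q)$. For each pair, $br=aq-1$ has $O_\eta(X^\eta)$ positive
solutions, by the divisor bound.

$(c)$ The numbers $x$ with $p(x)$ even correspond bijectively, with the same size
and cost, to the words of $\cU$ that are not proper powers. A number whose least
period $v$ has odd length is determined by the square $vv\in\cU$, which has the same
size. By $(a)$, every term of either sum has modulus at most $N^{d|w|}$. It remains
to count the words $v^k\in\cU$ with $k\ge2$ and size at most $N$. They satisfy
$q_v\le\sqrt N$ and $k\le2\log_2N$. There are at most $2N$ such words $v$, hence
$O(N\log N)$ such powers.
\end{proof}

\section{The weighted transfer operator}

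\subsection{The operator and the functional space.}
Let $d\gamma=dx/((1+x)\log2)$ be the Gauss measure. We write $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\gamma)$. The
functions
\[
p_m(x)=\frac{1+x}{(m+x)(m+1+x)}
\]
satisfy $(m+1)^{-2}\le p_m\le2m^{-2}$ and $|p_m'|\le p_m$ on $[0,1]$. A telescoping
sum and a change of variables give
\begin{equation}\label{markov}
\sum_{m\ge1}p_m=1,\qquad
\int p_m\,(f\circ h_m)\,d\gamma=\int_{1/(m+1)}^{1/m}f\,d\gamma .
\end{equation}
By the Cauchy--Schwarz inequality it follows that, for continuous functions $b_m$,
\begin{equation}\label{CS}
\Big\|\sum_m b_m\,(f\circ h_m)\Big\|\le
\sup_{[0,1]}\Big(\sum_m\frac{|b_m|^2}{p_m}\Big)^{1/2}\|f\| .
\end{equation}
In particular $\|f\circ h_m\|\le(m+1)\|f\|$.

The weighted transfer operator is
\begin{equation}\label{L}
\bL_{s,w}f=\sum_{m\ge1}p_m\,\omega_m\,(f\circ h_m),\qquad
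\omega_m(x)=e^{wc(m)}(m+x)^{2-s}.
\end{equation}
It is the operator $\mathbf H_{s/2,w}$ of \cite{CV}, conjugated by the Gauss
density. Since $p_m(x)(m+x)^2=(1+x)/(1+h_m(x))$, its iterates are
\begin{equation}\label{iterates}
\bL_{s,w}^kf(x)=\sum_{|u|=k}e^{wc(u)}\,q_u(x)^{-s}\,
\frac{1+x}{1+h_u(x)}\,f(h_u(x)).
\end{equation}

We let it act on the space $H^1$ of absolutely continuous functions
$f:[0,1]\to\mathbb C$ with $f'\in L^2$. This is a Banach space for each of the
equivalent norms
\[
\|f\|_{(\tau)}=\|f\|+\frac{\|f'\|}{1+|\tau|}\qquad(\tau\in\mathbb R),
\]
and we use the same notation for operator norms. As $dx\le2\,d\gamma$, we have
\begin{equation}\label{sobolev}
\sup\Big|f-\int f\,d\gamma\Big|\le2\|f'\|,\qquad
\sup|f|\le2(1+|\tau|)\|f\|_{(\tau)} .
\end{equation}

\subsection{First properties.}

\begin{lemma}\label{basic}
$(a)$ For some $\kappa>0$, the operator $\bL_{s,w}$ is bounded on $H^1$ and
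holomorphic in $(s,w)$ for $|\Re s-2|<\kappa$, $|w|<\kappa$. In this domain,
uniformly in $\tau$,
\[
\|\bL_{\sigma+i\tau,w}-\bL_{2+i\tau,0}\|_{(\tau)}\ll|\sigma-2|+|w| .
\]
$(b)$ For real $\tau$, the operator $\bL=\bL_{2+i\tau,0}$ satisfies
\[
\|\bL f\|\le\|f\|,\qquad \|(\bL f)'\|\le\tfrac34\|f'\|+(1+|\tau|)\|f\| .
\]
\end{lemma}

\begin{proof}
The derivative of the $m$-th term of \eqref{L} is
\begin{equation}\label{deriv}
(p_m\omega_m)'\,(f\circ h_m)+p_m\omega_mh_m'\,(f'\circ h_m),
\end{equation}
where $|(p_m\omega_m)'|\le(1+|s-2|)\,p_m|\omega_m|$ and $|h_m'|\le m^{-2}$.

$(a)$ By moderate growth we can choose $\kappa$ so that $|\omega_m|\ll m^{1/4}$ for
$|\Re s-2|\le2\kappa$ and $|w|\le2\kappa$. Then $p_m|\omega_m|^2\ll m^{-3/2}$ is
summable. Applying \eqref{CS} to blocks of terms of \eqref{L} and \eqref{deriv}, we
see that \eqref{L} converges in operator norm, locally uniformly. Its sum is
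therefore holomorphic. The same estimate gives $\|\bL_{s,w}\|_{(\tau)}\ll1$ on the
polydisc $|s-2-i\tau|<2\kappa$, $|w|<2\kappa$, uniformly in $\tau$. Cauchy's
inequalities then bound both partial derivatives on the polydisc of radius $\kappa$.

$(b)$ Now $|\omega_m|=1$. Apply \eqref{CS} to \eqref{L} and \eqref{deriv}, and note
that $p_1\le\frac12$ gives
$\sum_mp_m|h_m'|^2\le p_1+\frac1{16}(1-p_1)<\frac9{16}$.
\end{proof}

For $z\in\{1,-1\}$ define the \emph{branch operators}
$\bB_mf=z\,\omega_m\,(f\circ h_m)$, so that $z\bL_{s,w}=\sum_mp_m\bB_m$.

\begin{lemma}\label{energy}
If $\Re s=2$ and $\Re w=0$, then for all $f\in H^1$ and $m\ge1$,
\[
\|\bB_mf-f\|^2\le2(m+1)^2\,\|f\|\,\|f-z\bL_{s,w}f\| .
\]
\end{lemma}

\begin{proof}
Since $|\omega_m|=1$, expanding the squares and using \eqref{markov} gives
\[
\sum_m\int p_m\,|\bB_mf-f|^2\,d\gamma=2\,\Re\langle f-z\bL_{s,w}f,\,f\rangle .
\]
Keep a single term on the left, and use $p_m\ge(m+1)^{-2}$.
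\end{proof}

\subsection{Approximate eigenfunctions.}
The next proposition is the heart of the proof.

\begin{proposition}\label{key}
Let $z\in\{1,-1\}$, and let $\tau_n\in\mathbb R$ and $f_n\in H^1$ satisfy
\[
\|f_n\|_{(\tau_n)}=1,\qquad \|f_n-z\bL_{2+i\tau_n,0}f_n\|_{(\tau_n)}\to0 .
\]
Then $z=1$, $\tau_n\to0$ and $\liminf|\int f_n\,d\gamma|>0$.
\end{proposition}

\begin{proof}
Put $t_n=1+|\tau_n|$. Lemma~\ref{basic}$(b)$ gives
$\frac14\|f_n'\|\le t_n\|f_n\|+o(t_n)$, so $1\le5\|f_n\|+o(1)$. After multiplying
by bounded factors, we may thus assume that $\|f_n\|=1$ and $\|f_n'\|=O(t_n)$.
Below, $\bB_m$ is taken at $(s,w)=(2+i\tau_n,0)$.

\smallskip
\noindent\textbf{\emph{A large digit.}} Let $m_n\to\infty$ and $g_n=\bB_{m_n}f_n$.
If $m_n$ grows slowly enough, Lemma~\ref{energy} gives $\|g_n-f_n\|\to0$, and so
$\|g_n\|\to1$. Differentiating $g_n=z\,(m_n+x)^{-i\tau_n}(f_n\circ h_{m_n})$, we get
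\begin{equation}\label{slow}
\|g_n'\|\le\frac{|\tau_n|}{m_n}\|g_n\|+\frac{m_n+1}{m_n^2}\|f_n'\|=o(t_n).
\end{equation}

\smallskip
\noindent\textbf{\emph{The digit $1$.}} Lemma~\ref{energy} also gives
$\|\bB_1f_n-f_n\|\to0$. Since $\bB_1$ has norm at most $2$ on $L^2(\gamma)$, it
follows that $\|\bB_1g_n-g_n\|\to0$. With $G_n=(g_n\circ h_1)\,\overline{g_n}$, this
yields
\begin{equation}\label{corr}
\langle\bB_1g_n,g_n\rangle
=\frac z{\log2}\int_0^1(1+x)^{-1-i\tau_n}\,G_n(x)\,dx\longrightarrow1 .
\end{equation}

\smallskip
\noindent\textbf{\emph{Conclusion.}} By Cauchy--Schwarz and \eqref{slow},
$\int|G_n|\,dx=O(1)$ and $\int|G_n'|\,dx=o(t_n)$. Hence $\sup|G_n|\le O(1)+o(t_n)$.
For $\tau_n\ne0$, an integration by parts bounds the integral in \eqref{corr} by
\[
\frac1{|\tau_n|}\Big(2\sup|G_n|+\int_0^1|G_n'|\,dx\Big).
\]
This tends to $0$ along any subsequence with $|\tau_n|\to\infty$, which contradicts
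\eqref{corr}. So $(\tau_n)$ is bounded.

Now \eqref{slow} says that $\|g_n'\|\to0$. By \eqref{sobolev},
$g_n-\int g_n\,d\gamma\to0$ uniformly. Therefore $|\int g_n\,d\gamma|\to1$, whence
$|\int f_n\,d\gamma|\to1$ and $G_n\to1$ uniformly. By \eqref{corr}, each limit point
$\tau$ of $(\tau_n)$ satisfies $\int z(1+x)^{-i\tau}d\gamma=1$. The integrand is
continuous and of modulus $1$, so it is identically $1$. Thus $z=1$ and $\tau=0$.
\end{proof}

\subsection{The even quasi-inverse in a vertical strip.}
Words of even length are generated by
\[
\bE_{s,w}=\bL_{s,w}^2(I-\bL_{s,w}^2)^{-1}
=\tfrac12(I-\bL_{s,w})^{-1}+\tfrac12(I+\bL_{s,w})^{-1}-I .
\]
Near $(2,0)$ we use the following standard consequence of the Riesz formula for
spectral projections \cite[Ch.~III, \S6 and Ch.~VII, \S1]{Ka}.

\begin{known}\label{kato}
Let $\bL_\zeta$ be a holomorphic family of bounded operators on a Banach space, and
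let $1$ be an isolated, algebraically simple eigenvalue of $\bL_{\zeta_0}$. Near
$\zeta_0$ there are a scalar $\lambda(\zeta)$, a rank-one projection $\Pi_\zeta$ and
an operator $\mathbf Q_\zeta$, all holomorphic in $\zeta$, such that
$\lambda(\zeta_0)=1$, $\bL_\zeta\Pi_\zeta=\lambda(\zeta)\Pi_\zeta$, and
\[
(I-\bL_\zeta)^{-1}=\frac{\Pi_\zeta}{1-\lambda(\zeta)}+\mathbf Q_\zeta
\qquad\text{whenever }\lambda(\zeta)\ne1 .
\]
\end{known}

\begin{proposition}\label{strip}
There are $\delta\in(0,1)$ and a closed disc $\cW$ centred at $0$ with the following
properties. The functions $s(w)$ and $v(w)$ of Theorem~\ref{constants} are defined,
holomorphic and nonzero near $\cW$, and for $w\in\cW$:
\begin{itemize}
\item[$(a)$] The map $s\mapsto\bE_{s,w}$ is holomorphic on $|\Re s-2|\le\delta$,
except for a simple pole at $s(w)$. We have $|s(w)-2|\le\delta/2$, and the residue
is $v(w)\Pi_w$, where $\Pi_w$ is a rank-one projection.
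\item[$(b)$] In this strip, $\|\bE_{s,w}\|_{(\Im s)}\ll1$ for $|s-2|\ge\delta$,
uniformly in $s$ and $w$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{\emph{On the line $\Re s=2$.}} By Lemma~\ref{basic}$(b)$, the powers of
$\bL_{2+i\tau,0}$ are bounded on $H^1$. So its spectrum lies in the closed unit
disc. The same holds for the restriction of $\bL_{2,0}$ to the hyperplane
$Z=\{f:\int f\,d\gamma=0\}$, which is invariant by \eqref{markov}. A boundary point
of the spectrum is always an approximate eigenvalue. Hence Proposition~\ref{key},
with $\tau_n$ constant, shows that the following operators are invertible:
\[
I+\bL_{2+i\tau,0}\ \ (\tau\in\mathbb R),\qquad
I-\bL_{2+i\tau,0}\ \ (\tau\ne0),\qquad (I-\bL_{2,0})|_Z .
\]
With $\tau_n$ allowed to vary, it shows that for every $\tau_0>0$,
\begin{equation}\label{line}
\sup_{\tau\in\mathbb R}\|(I+\bL_{2+i\tau,0})^{-1}\|_{(\tau)}<\infty,\qquad
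\sup_{|\tau|\ge\tau_0}\|(I-\bL_{2+i\tau,0})^{-1}\|_{(\tau)}<\infty .
\end{equation}

\smallskip
\noindent\textbf{\emph{Near $(2,0)$.}} Since $\bL_{2,0}1=1$ and
$H^1=\mathbb C1\oplus Z$, the eigenvalue $1$ is isolated and algebraically simple.
So Theorem~\ref{kato} applies. Differentiate the relation
$\bL_{s,w}\Pi_{s,w}1=\lambda(s,w)\Pi_{s,w}1$ at $(2,0)$ and integrate against
$\gamma$. By \eqref{markov} this gives
$\partial\lambda=\int(\partial\bL)1\,d\gamma$, that is,
\begin{equation}\label{partials}
\partial_s\lambda(2,0)=\int\log x\,d\gamma=-\frac{\pi^2}{12\log2},\qquad
\partial_w\lambda(2,0)=\int c(\lfloor1/x\rfloor)\,d\gamma>0 .
\end{equation}
Fix $\tau_0>0$ so small that, for $|s-2|<3\tau_0$ and small $w$, the conclusion of
Theorem~\ref{kato} holds and $\lambda(\cdot,w)-1$ has exactly one zero $s(w)$, which
is simple and holomorphic in $w$. This is possible by the implicit function theorem.
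The residue of $\frac12(I-\bL_{s,w})^{-1}$ at $s(w)$ is $v(w)\Pi_w$, with
$\Pi_w=\Pi_{s(w),w}$.

\smallskip
\noindent\textbf{\emph{In the strip.}} By Lemma~\ref{basic}$(a)$ and a Neumann
series, there is a positive $\delta<\min(1,\tau_0)$ such that \eqref{line} remains
true for $\bL_{\sigma+i\tau,w}$, uniformly in $|\sigma-2|\le\delta$ and
$|w|\le\delta$. Take $\cW$ small enough for all of the above, and so that
$|s(w)-2|\le\delta/2$ on $\cW$. This proves $(a)$, and also $(b)$ for
$|\Im s|\ge\tau_0$. The remaining pairs $(s,w)$ in $(b)$ form a compact set on which
$\bE_{s,w}$ is continuous.
\end{proof}

\subsection{Non-degeneracy of the pole.}

\begin{lemma}\label{nondeg}
The numbers $\mu=s'(0)$ and $\nu=s''(0)$ satisfy $\mu>0$ and $\nu\ne0$.
\end{lemma}

\begin{proof}
By \eqref{partials}, $\mu=-\partial_w\lambda(2,0)/\partial_s\lambda(2,0)$ is
positive, with the value given in Theorem~\ref{constants}. Suppose that $\nu=0$. For
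small real $\theta$ we then have $s(i\theta)=2+i\mu\theta+O(|\theta|^3)$, so
$\lambda(2+i\mu\theta,i\theta)=1+O(|\theta|^3)$. The corresponding eigenfunction has
an expansion in $H^1$,
\[
f_\theta=\Pi_{2+i\mu\theta,\,i\theta}1=1+i\theta g+O(\theta^2).
\]
For each fixed $m$, Lemma~\ref{energy} with $z=1$ gives
$\|\bB_mf_\theta-f_\theta\|=O(|\theta|^{3/2})$. The term of order $\theta$ must
therefore vanish. As $g$ is continuous, this means that
\[
c(m)-\mu\log(m+x)+g(h_m(x))=g(x)\qquad(m\ge1,\ 0\le x\le1).
\]
Subtract the same identity at $x=0$ and let $m\to\infty$. We find that $g$ is
constant. Then $\mu\log(1+x)=c(1)$ for all $x$, which is absurd.
\end{proof}

\section{Extraction of coefficients and the Gaussian law}

Put $\eta=\delta/20$, and shrink $\cW$ so that $d|w|\le\eta$ and $|s(w)-2|\le\eta$
on $\cW$. All $O$-terms in this section are uniform for $w\in\cW$.

\subsection{A finite trace.}
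For an integer $K\ge1$ and $0\le j\le K$, let
\[
y_j=j/K,\qquad \phi_j(x)=\max(0,\,1-K|x-y_j|).
\]
These functions are $K$-Lipschitz, and $\sum_j\phi_j=1$ on $[0,1]$. For a bounded
operator $\mathbf A$ on $H^1$, define
\[
\tr_K\mathbf A=\sum_{j=0}^K(\mathbf A\phi_j)(y_j).
\]
By \eqref{sobolev} and $\|\phi_j\|_{(\tau)}\le1+K$,
\begin{equation}\label{trbound}
|\tr_K\mathbf A|\ll K^2(1+|\tau|)\,\|\mathbf A\|_{(\tau)} .
\end{equation}
A rank-one projection has the form $\Pi g=\ell(g)f$ with $\ell(f)=1$. Then
$\tr_K\Pi=\ell(f_K)$, where $f_K=\sum_jf(y_j)\phi_j$. On each cell of the grid,
$f_K'$ is the average of $f'$, and $f_K(0)=f(0)$. So $f_K\to f$ in $H^1$, and
\begin{equation}\label{trproj}
\tr_K\Pi\to1\qquad(K\to\infty).
\end{equation}

We smooth the condition $\epsilon(u)\le N$ at the same scale $1/K$. Fix a smooth
probability density $\chi$ supported in $(0,1)$, and let
$W_K(t)=\int_{K\log t}^\infty\chi(\xi)\,d\xi$. This function takes values in
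$[0,1]$, equals $1$ for $t\le1$, and vanishes for $t\ge e^{1/K}$. Its Mellin
transform is
\[
\widehat W_K(s)=\int_0^\infty W_K(t)\,t^{s-1}dt
=\frac1s\int_0^1e^{s\xi/K}\chi(\xi)\,d\xi .
\]
For $1\le\Re s\le3$, we obtain (integrating by parts twice for the bound)
\begin{equation}\label{mellin}
|\widehat W_K(s)|\ll K^2|s|^{-3},\qquad \lim_{K\to\infty}\widehat W_K(s)=1/s .
\end{equation}

\begin{lemma}\label{trace}
For $1\le K\le N$ and $w\in\cW$,
\[
\frac1{2\pi i}\int_{\Re s=2+\delta}(\tr_K\bE_{s,w})\,\widehat W_K(s)\,N^s\,ds
=S_w(N)+O(N^{2+2\eta}/K).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{words}$(a,b)$,
\[
\sum_{u\in\cU}|e^{wc(u)}|\,q_u^{-2-\delta}\ll\sum_{n\ge1}n^{-1+2\eta-\delta}<\infty .
\]
In view of \eqref{iterates}, for $\Re s=2+\delta$ the series $\sum_k\bL_{s,w}^{2k}f$
converges uniformly on $[0,1]$ for every $f\in H^1$. Iterating
$\bE\phi_j=\bL^2\phi_j+\bL^2\bE\phi_j$, we deduce that
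$\bE\phi_j=\sum_{k\ge1}\bL^{2k}\phi_j$ pointwise. By Mellin inversion, the integral
in the statement thus equals $\sum_{u\in\cU}e^{wc(u)}\rho(u)$, where
\[
\rho(u)=\sum_{j=0}^K\frac{1+y_j}{1+h_u(y_j)}\;\phi_j(h_u(y_j))\;
W_K\Big(\frac{q_u(y_j)}N\Big).
\]

Fix $u\in\cU$. We have
\[
|h_u(y_j)-x_u|\le q_u^{-2}\,|y_j-x_u|\le\tfrac14|y_j-x_u| .
\]
So $\phi_j(h_u(y_j))$ and $\phi_j(x_u)$ both vanish unless $|y_j-x_u|<2/K$. At most
four indices $j$ remain. For these, using $0\le(\log q_u(x))'\le1$ in the last
estimate,
\[
\phi_j(h_u(y_j))=\phi_j(x_u)+O(q_u^{-2}),\quad
\frac{1+y_j}{1+h_u(y_j)}=1+O\Big(\frac1K\Big),\quad
\Big|\log\frac{q_u(y_j)}{\epsilon(u)}\Big|\le\frac2K .
\]
Since $\sum_j\phi_j(x_u)=1$, we conclude that
\[
\rho(u)=\begin{cases}
1+O(K^{-1}+q_u^{-2})&\text{if }\epsilon(u)\le Ne^{-2/K},\\
0&\text{if }\epsilon(u)\ge Ne^{3/K},\\
O(1)&\text{otherwise.}
\end{cases}
\]
By Lemma~\ref{words}$(b)$, the errors in the first case add up to
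$O(N^{2+\eta}/K+N^\eta)$, and the third case concerns $O(N^{2+\eta}/K)$ words. In
both cases $|e^{wc(u)}|\ll N^\eta$, by Lemma~\ref{words}$(a)$.
\end{proof}

\subsection{The quasi-power estimate.}

\begin{proposition}\label{qp}
Uniformly for $w\in\cW$,
\[
\sum_{x\in\cP_N}e^{wC(x)}=\frac{v(w)}{s(w)}\,N^{s(w)}\big(1+O(N^{-\eta})\big).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{strip}$(b)$, \eqref{trbound} and \eqref{mellin}, the integrand
in Lemma~\ref{trace} is $O(K^4N^{\Re s}|s|^{-2})$ for $|\Re s-2|\le\delta\le|s-2|$.
We may therefore move the line of integration to $\Re s=2-\delta$, crossing only the
pole $s(w)$. For $1\le K\le N$ this gives
\begin{equation}\label{shift}
S_w(N)=A_K(w)\,N^{s(w)}+O\big(K^4N^{2-20\eta}+N^{2+2\eta}/K\big),
\end{equation}
where $A_K(w)=v(w)\,\widehat W_K(s(w))\,\tr_K\Pi_w$ does not depend on $N$.

Put $F_w(N)=N^{-s(w)}S_w(N)$. Apply \eqref{shift} at $N$ and at $2N$, with the same
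$K=\lfloor N^{4\eta}\rfloor$. Since $\Re s(w)\ge2-\eta$, we get
\[
F_w(N)=A_K(w)+O(N^{-\eta}),\qquad F_w(2N)-F_w(N)=O(N^{-\eta}).
\]
The first relation, with \eqref{trproj} and \eqref{mellin}, shows that
$F_w(N)\to v(w)/s(w)$ for each $w$. Summing the second over $N,2N,4N,\dots$ then
gives $F_w(N)=v(w)/s(w)+O(N^{-\eta})$, uniformly in $w$. Finally, $v(w)/s(w)$ is
bounded away from $0$ on $\cW$, and the error in Lemma~\ref{words}$(c)$ is
$O(N^{2-2\eta})$.
\end{proof}

For $w=0$, this and \eqref{partials} recover the known estimate
$|\cP_N|\sim(3\log2/\pi^2)N^2$.

\subsection{Proof of Theorems~\ref{main} and \ref{constants}.}
What remains is Hwang's quasi-power argument \cite{Hw}, which we include for
completeness. It uses the Berry--Esseen smoothing inequality \cite[Ch.~IX]{FS}.

\begin{known}\label{esseen}
Let $F$ be a distribution function with characteristic function $\varphi$. For every
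$\Theta>0$, with an absolute implied constant,
\[
\sup_t|F(t)-\Phi(t)|\ll\frac1\Theta+
\int_{-\Theta}^{\Theta}\big|\varphi(\theta)-e^{-\theta^2/2}\big|\,
\frac{d\theta}{|\theta|}.
\]
\end{known}

Divide the estimate of Proposition~\ref{qp} by its value at $w=0$. For large $N$,
and with $U$, $V$ as in \eqref{UV}, we obtain
\[
\mathbb E_N[e^{wC}]=\exp\big(U(w)\log N+V(w)+R_N(w)\big)\qquad(w\in\cW).
\]
Here $R_N$ is holomorphic and $O(N^{-\eta})$, and $U(0)=V(0)=R_N(0)=0$. The mean and
the variance of $C$ are the first two derivatives of the exponent at $0$. By
Cauchy's inequalities, $R_N'(0)$ and $R_N''(0)$ are $O(N^{-\eta})$. This proves
$(i)$, with $\beta=\eta$ and with the constants of Theorem~\ref{constants}. In
particular $\nu=\lim\mathbb V_N[C]/\log N\ge0$, so $\mu$ and $\nu$ are both positive
by Lemma~\ref{nondeg}.

Let $D=\sqrt{\nu\log N}$, and let $\varphi_N$ be the characteristic function of
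$(C-\mu\log N)/D$. For a small fixed $\alpha>0$ and $|\theta|\le\alpha D$, Taylor's
formula at $w=i\theta/D$ gives
\[
\varphi_N(\theta)=\exp\Big(-\frac{\theta^2}2+
O\Big(\frac{|\theta|+|\theta|^3}D\Big)\Big).
\]
If $\alpha$ is small enough, the $O$-term has modulus at most $1+\theta^2/4$. The
inequality $|e^\zeta-1|\le|\zeta|e^{|\zeta|}$ then yields
\[
\big|\varphi_N(\theta)-e^{-\theta^2/2}\big|\ll
D^{-1}(|\theta|+|\theta|^3)\,e^{-\theta^2/4}.
\]
Theorem~\ref{esseen} with $\Theta=\alpha D$ bounds the distance to $\Phi$ by
$O(1/D)$. This is $(ii)$. \qed

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{A Lefschetz fixed point formula for
elliptic complexes.~I}, Ann. of Math. 86 (1967), 374--407.

\bibitem{BV} V.~Baladi and B.~Vall\'ee, \emph{Euclidean algorithms are Gaussian},
J. Number Theory 110 (2005), 331--386.

\bibitem{Bo} F.~P. Boca, \emph{Products of matrices
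$\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$ and the distribution of
reduced quadratic irrationals}, J. Reine Angew. Math. 606 (2007), 149--165.

\bibitem{CF} R.~Castorrini and K.~Fernando, \emph{Dolgopyat estimate for partially
hyperbolic systems: limit theorems and exponential mixing}, arXiv:2611.06314.

\bibitem{CV} E.~Cesaratto and B.~Vall\'ee, \emph{Gaussian behavior of quadratic
irrationals}, Acta Arith. 197 (2021), 159--205; arXiv:1708.00051.

\bibitem{D1} D.~Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of
Math. 147 (1998), 357--390.

\bibitem{D2} D.~Dolgopyat, \emph{Prevalence of rapid mixing in hyperbolic flows},
Ergodic Theory Dynam. Systems 18 (1998), 1097--1114.

\bibitem{Fa} F.~Faure, \emph{Semiclassical origin of the spectral gap for transfer
operators of a partially expanding map}, Nonlinearity 24 (2011), 1473--1498.

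\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge
Univ. Press, 2009.

\bibitem{Hw} H.-K. Hwang, \emph{On convergence rates in the central limit theorems
for combinatorial structures}, European J. Combin. 19 (1998), 329--343.

\bibitem{Ka} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, 1976.

\bibitem{KL} T.~Kim and J.~Lee, \emph{Fixed denominator central limit theorems},
arXiv:2612.32020.

\bibitem{Mo} I.~D. Morris, \emph{A short proof that the number of division steps in
the Euclidean algorithm is normally distributed}, arXiv:1502.07616.

\bibitem{PP} W.~Parry and M.~Pollicott, \emph{Zeta functions and the periodic orbit
structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

\bibitem{Po} M.~Pollicott, \emph{Distribution of closed geodesics on the modular
surface and quadratic irrationals}, Bull. Soc. Math. France 114 (1986), 431--446.

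\bibitem{PS} M.~Pollicott and R.~Sharp, \emph{Exponential error terms for growth
functions on negatively curved surfaces}, Amer. J. Math. 120 (1998), 1019--1042.

\bibitem{Ts} M.~Tsujii, \emph{Decay of correlations in suspension semi-flows of
angle-multiplying maps}, Ergodic Theory Dynam. Systems 28 (2008), 291--317.

\bibitem{Us} A.~V. Ustinov, \emph{Spin chains and Arnold's problem on the
Gauss--Kuz'min statistics for quadratic irrationals}, Sb. Math. 204 (2013), 762--779.

\end{thebibliography}

\end{document}
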